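\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\def\opt{\textsc{OPT}}
\def\alg{\textsc{ALG}}
\def\rba{\textsc{RBA}}
\def\lrba{\textsc{L-RBA}}

\begin{document}
\title{Optimal Online Assortment of Reusable Resources\\ without Knowledge of Usage Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online assortment of reusable resources with adversarial arrivals and random usage durations. For large inventories, the optimal competitive ratio $(1-1/e)$ is known to be achievable by a randomized algorithm that is given the usage distributions. We show that neither the distributions nor the randomization is needed. Rank Based Allocation, a deterministic rule that only looks at which units are free, is asymptotically $(1-1/e)$ competitive with customer choice and multi-unit demand, for arbitrary usage distributions. The distributions may even change over time, provided that later rentals end stochastically later. For stationary distributions, a second deterministic algorithm learns as it goes and matches the best known convergence rate, up to a doubly logarithmic term in the number of arrivals. Both results come from a general principle: a family of inventory prices that certifies a competitive ratio for non-reusable resources certifies the same asymptotic ratio for reusable ones. This also gives the optimal ratio with multiple prices and the optimal order for bundles.
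\end{abstract}

\section{Introduction}
A rental platform chooses what to show each customer without knowing who will come next or when the units now in use will be back. If units never come back, the problem generalizes online matching \cite{kvv}. The optimal competitive ratio for large inventories is then $(1-1/e)$, and a simple deterministic rule attains it \cite{pruhs,msvv,negin}. If units come back after random durations, that rule is no longer optimal \cite{giu25}.

Goyal, Iyengar and Udwani gave two responses to this difficulty. The first, Rank Based Allocation (\rba), is deterministic and uses no information about durations. They proved that it is $(1-1/e)$ competitive for matching with certain families of distributions, and explained why their analysis breaks down under customer choice or multi-unit demand \cite{giu25}. The second is an algorithm guided by a fluid approximation \cite{giu20}. It achieves $(1-1/e)$ for all distributions and for assortments, but it is randomized and must be told the distributions. This leaves a basic question. Once customers choose, does the optimal ratio require knowledge of the usage distributions? The existence of a deterministic $(1-1/e)$ competitive algorithm is also posed as an open problem in \cite{giu25}.

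We answer both questions by proving that \rba\ itself is asymptotically optimal in the full model. We first set up a model that includes matching, assortments and multi-unit demand. We then state the results and describe the certificate used to prove them.

\subsection{Model, Notation, and Prior Algorithms}\label{sec:model}
There is a set $I$ of resources, and resource $i$ has $c_i$ identical units, all initially free. Customers $t=1,\dots,T$ arrive at times $a(1)<\dots<a(T)$. An adversary fixes the arrival sequence in advance.

Customer $t$ comes with a finite set of \emph{offers}, including an empty offer that uses and earns nothing. We choose one offer $A$. The customer then takes a random number $u_{it}\in\{0,\dots,m_i\}$ of units of each resource $i$ and pays a random non-negative reward. Conditioned on the past, these have means $\phi_{it}(A)$ and $R_t(A)$, which are revealed when $t$ arrives. We say that $A$ \emph{uses} $i$ if $\phi_{it}(A)>0$. An offer can be made if and only if all of its outcomes can be served from the free units. If demand may be cut down to the available stock, each such rationed version counts as a separate offer. The bounds $m_i$ are known, and the large inventory regime is
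\[\gamma:=\min_{i\in I} c_i/m_i\to\infty .\]
We assume $\gamma\geq 3$ throughout.

In the \emph{assortment model}, each unit of $i$ earns $r_i$ in expectation, so $R_t(A)=\sum_i r_i\phi_{it}(A)$. In addition, offers satisfy the following substitution property.
\begin{quote}
(S)\quad For every offer $A$ and every $J\subseteq I$, there is an offer $A'$ that uses only resources in $J$ and has $\phi_{it}(A')\geq\phi_{it}(A)$ for all $i\in J$.
\end{quote}
For a downward closed family of assortments and a substitutable choice model, (S) holds with $A'=A\cap J$. The model of \cite{giu20} is thus a special case with $m_i=1$. Online $b$-matching, budgeted allocation and customers who take several products are special cases as well.

A unit of $i$ given to customer $\tau$ is still in use when customer $t>\tau$ arrives with probability $K_i(\tau,t)$. Formally, this is the conditional probability given $\mathcal H_\tau$, the history up to the moment at which $\tau$ receives her units, together with the durations of all earlier customers. Durations of units held by the same customer may be arbitrarily dependent. We put $K_i(t,t)=1$ and assume that later rentals end stochastically later:
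\begin{equation}\label{mono}
K_i(\tau,t)\leq K_i(\tau+1,t)\qquad\text{for all }\tau<t.
\end{equation}
In the usual \emph{stationary} case, every duration of resource $i$ has conditional distribution $F_i$. Then $K_i(\tau,t)=1-F_i(a(t)-a(\tau))$ for $\tau<t$, and \eqref{mono} holds for every $F_i$. Some restriction on the dependence on $\tau$ is necessary, since arbitrary customer dependent durations rule out any constant ratio \cite{gong}.

The benchmark \opt\ is the clairvoyant policy. It knows the arrival sequence and all distributions, but not the outcomes of future choices or durations. The name of a policy also denotes its expected reward. Let $q_t(A)$ be the probability that \opt\ offers $A$ to $t$, and write
\[x_{it}=\sum_A q_t(A)\phi_{it}(A),\qquad X_i=\sum_t x_{it}.\]
Then $\opt=\sum_{t,A}q_t(A)R_t(A)$. Since at most $c_i$ units of $i$ are ever in use,
\begin{equation}\label{lp}
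\sum_{\tau\leq t}x_{i\tau}K_i(\tau,t)\leq c_i\qquad\text{for all }i,t.
\end{equation}
We use nothing else about \opt. Our guarantees therefore also hold against the linear program defined by \eqref{lp}, a benchmark that goes back to \cite{dickerson}.

\subsubsection*{Prior Algorithms}
Greedy, which maximizes the expected reward from the current customer, is $1/2$ competitive for assortments with any stationary distributions and any inventories \cite{gong}. Inventory Balancing discounts each resource according to the fraction of its units in use. For deterministic durations, it and its batched variant are asymptotically $(1-1/e)$ competitive \cite{fns}. For random durations, its ratio with the standard trade-off function is below $0.626$ \cite{giu25}. Chowdhury \cite{chowdhury} recently showed that a balancing rule attains the optimal deterministic ratio at every inventory level for matching with deterministic durations. His bound for random durations degrades as they become less regular.

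\rba\ keeps the units of each resource in a fixed order and always hands out the first free one. It discounts the resource according to the \emph{position} of that unit, rather than the number of units in use. For matching, it is asymptotically $(1-1/e)$ competitive for two-point distributions and, roughly speaking, for distributions with increasing failure rate \cite{giu25}. The algorithm of \cite{giu20} runs a fluid version of \rba, in which returns are computed from the $F_i$, and rounds its output at random. Its ratio is $1-1/e-O(\sqrt{\log\gamma/\gamma})$, and this extends to multi-unit demand \cite{giu25}. No online algorithm beats $(1-1/e)$, even for non-reusable resources with large inventories \cite{msvv}.

A separate line of work concerns matching with unit inventories \cite{delong}. Cheng \cite{cheng} achieves $(1-1/e)$ for a common deterministic duration, and Bei, Tang and Wu \cite{btw} beat $1/2$ for arbitrary distributions. Our results are asymptotic and do not improve these small inventory bounds.

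\subsection{Our Contributions}
Algorithm \ref{alg:rba} states \rba\ with general non-decreasing price functions $p_i:[0,1]\to\mathbb R_{\geq0}$. In the assortment model we take
\begin{equation}\label{price}
p_i(y)=r_ie^{y-1}.
\end{equation}
For $m_i=1$ these are exactly the reduced prices of \cite{giu20,giu25}, with the units numbered in the opposite order. The algorithm solves one static assortment problem per arrival.

\begin{algorithm}[ht]
\SetAlgoNoLine
\textbf{Inputs:} Inventories $c_i$, demand bounds $m_i$, price functions $p_i$\;
Number the units of each resource $i$ as $1,\dots,c_i$\;
\For{each arrival $t$}{
Let $z_i(t)$ be the largest $k\in\{0,\dots,c_i\}$ such that fewer than $m_i$ of the units $1,\dots,k$ of $i$ are free, and let $y_i(t)=z_i(t)/c_i$\;
Among offers that use no $i$ with $y_i(t)=1$, make one that maximizes $R_t(A)-\sum_i p_i(y_i(t))\,\phi_{it}(A)$\;
Serve the realized demand with the lowest numbered free units\;
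}
\caption{\rba}\label{alg:rba}
\end{algorithm}

\begin{theorem}\label{main}
In the assortment model, \rba\ is $(1-1/e-\delta)$ competitive with $\delta=5(\ln\gamma/\gamma)^{1/3}$. This holds for arbitrary stationary usage distributions, and more generally under \eqref{mono}. As $\gamma\to\infty$, the guarantee tends to the optimal value $(1-1/e)$.
\end{theorem}

The error term does not depend on the horizon, the number of resources or the distributions. It does vanish more slowly than the error term in \cite{giu20}. In the stationary case, a second algorithm, \lrba\ (Section \ref{sec:learn}), essentially closes this gap.

\begin{theorem}\label{learn}
Consider the assortment model with unknown stationary usage distributions. Given any bound $\bar T\geq\max\{T,3\}$, the deterministic algorithm \lrba\ is $(1-1/e-\delta)$ competitive with
\[\delta=O\left(\sqrt{\frac{\log\gamma+\log\log\bar T}{\gamma}}\right).\]
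\end{theorem}

The obstacle to analyzing \rba\ is feedback. In matching with a fixed priority order, the requests that reach a unit are determined by the units ahead of it, so they are independent of its own durations. This is the basis of the analysis in \cite{btw}. With customer choice there is no such order. The return of one unit can change the whole assortment, hence the sales of every other resource, and eventually the demand for that same unit.

We do not try to control this feedback. Instead, we show that the key inequality holds for \emph{every} non-anticipating stream of sales. If a long block of consecutive units is in use, then with high probability the realized sales of that block also fill it in the fluid sense. A deterministic duality argument then shows that \opt\ cannot sell much, relative to the sales of the block, at the times when the block is full in this sense. Groups of units also appear in the algorithm of \cite{fns}. Here they occur only in the analysis.

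Since the argument ignores how sales are generated, it is not specific to assortments or to the prices \eqref{price}. Section \ref{sec:general} states the resulting principle and applies it to multiple prices and to bundles.

\subsection{Review of Price-based Certificates}
We use the primal-dual condition that underlies the analysis of balancing algorithms for non-reusable resources \cite{bjn,negin,masl}. Let $P_i(y)=\int_0^y p_i(s)\,ds$. For $y\in[0,1]^I$, let
\[\lambda_t(y)=\max\Big\{R_t(A)-\sum_i p_i(y_i)\phi_{it}(A)\;:\;A\text{ uses no $i$ with }y_i=1\Big\}.\]
We call $(p_i)_{i\in I}$ an \emph{$\alpha$-certificate} if
\begin{equation}\label{cert1}
\lambda_t(y)+\sum_iP_i(y_i)\,\phi_{it}(A)\geq\alpha R_t(A)\qquad\text{for all }t,\ A,\ y.
\end{equation}
This condition makes no reference to durations.

In the assortment model, \eqref{price} is a $(1-1/e)$-certificate. Indeed, (S) with $J=\{i:y_i<1\}$ gives $\lambda_t(y)\geq\sum_ir_i(1-e^{y_i-1})\phi_{it}(A)$, while $P_i(y_i)=r_i(e^{y_i-1}-1/e)$.

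A \emph{pricing algorithm} computes levels $y_i(t)\in[0,1]$ from the past and makes an offer that attains $\lambda_t(y(t))$. It must set $y_i(t)=1$ whenever fewer than $m_i$ units of $i$ are free, which makes its offers feasible. \rba\ is a pricing algorithm. The expected price collected for resource $i$ is
\[\Theta_i=\E\Big[\sum_tp_i(y_i(t))\,u_{it}\Big].\]

\begin{lemma}\label{certificate}
Suppose that a pricing algorithm \alg\ uses an $\alpha$-certificate and that
\begin{equation}\label{cert2}
\Theta_i\geq\sum_tx_{it}\,\E\big[P_i(y_i(t))\big]-\delta\,p_i(1)X_i\qquad\text{for all }i\in I.
\end{equation}
Then $\alg\geq\alpha\,\opt-\delta\sum_ip_i(1)X_i$.
\end{lemma}
\begin{proof}
By the choice of offers, $\alg=\sum_t\E[\lambda_t(y(t))]+\sum_i\Theta_i$. Put $y=y(t)$ in \eqref{cert1}, take expectations, multiply by $q_t(A)$, and sum over $t$ and $A$. This gives
\[\sum_t\E[\lambda_t(y(t))]+\sum_i\sum_tx_{it}\,\E[P_i(y_i(t))]\geq\alpha\,\opt.\]
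Now apply \eqref{cert2}.
\end{proof}

Inequality \eqref{cert2} concerns one resource at a time. In Sections \ref{sec:rba} and \ref{sec:learn} we fix the resource and drop the subscript $i$.

\section{Analysis of Rank Based Allocation}\label{sec:rba}
We begin with a deterministic statement. In \cite{giu20}, a coupling shows that the sales of one fluid unit bound the sales of one unit of \opt\ at the times when the fluid unit is exhausted. The next lemma extends that fact to an arbitrary sequence of sales and an arbitrary threshold. Its proof constructs dual weights backwards in time.

\begin{lemma}\label{cover}
Let $x\geq0$ satisfy \eqref{lp}, let $n_1,\dots,n_T\geq0$ be any numbers, and let $b>0$. If $H$ is a set of arrivals with $\sum_{\tau<t}n_\tau K(\tau,t)\geq b$ for every $t\in H$, then
\[\sum_{t\in H}x_t\leq\frac cb\sum_\tau n_\tau.\]
\end{lemma}
\begin{proof}
For $\tau=T,T-1,\dots,1$, define
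\[w_\tau=\begin{cases}1-\sum_{t>\tau}w_tK(\tau,t)&\text{if }\tau\in H,\\ 0&\text{otherwise,}\end{cases}
\qquad V_\tau=\sum_{t\geq\tau}w_tK(\tau,t).\]
Since $K(\tau,\tau)=1$, we have $V_\tau=1$ for $\tau\in H$.

We claim that $w_\tau\geq0$ and $V_\tau\leq1$ for all $\tau$. This is clear for $\tau=T$. If it holds for all indices after $\tau$, then \eqref{mono} gives
\[\sum_{t>\tau}w_tK(\tau,t)\leq\sum_{t\geq\tau+1}w_tK(\tau+1,t)=V_{\tau+1}\leq1.\]
The claim for $\tau$ follows, whether or not $\tau\in H$.

Exchanging the order of summation and using \eqref{lp},
\[\sum_{\tau\in H}x_\tau\leq\sum_\tau x_\tau V_\tau=\sum_tw_t\sum_{\tau\leq t}x_\tau K(\tau,t)\leq c\sum_tw_t.\]
As $w$ is supported on $H$, we also have
\[b\sum_tw_t\leq\sum_tw_t\sum_{\tau\leq t}n_\tau K(\tau,t)=\sum_\tau n_\tau V_\tau\leq\sum_\tau n_\tau.\]
Combining the two inequalities proves the lemma.
\end{proof}

Lemma \ref{cover} assumes nothing about where the numbers $n_\tau$ come from. We may therefore apply it separately on each sample path of \rba.

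\begin{lemma}\label{rbalemma}
For any non-decreasing price function $p\geq0$, \rba\ satisfies \eqref{cert2} with $\delta=5\varepsilon$, where $\varepsilon=(\ln\gamma/\gamma)^{1/3}$.
\end{lemma}
\begin{proof}
Let $Q=\sum_tx_t\,\E[P(z(t)/c)]$, and note that $Q\leq p(1)X$. If $5\varepsilon\geq1$ there is nothing to prove, so assume $\varepsilon<1/5$. Let $\ell=\lceil\varepsilon c\rceil$. Since $\varepsilon^3\geq1/\gamma\geq m/c$, we have
\[\varepsilon c\leq\ell\leq2\varepsilon c\qquad\text{and}\qquad m\leq\varepsilon\ell.\]
Let $N_j$ be the number of times that \rba\ hands out unit $j$. For $\ell\leq k\leq c$, consider the block $B_k=\{k-\ell+1,\dots,k\}$. The main step is to prove
\begin{equation}\label{block}
\sum_tx_t\,\Prob\big(z(t)\geq k\big)\leq\frac{c}{(1-2\varepsilon)\ell}\,\E\Big[\sum_{j\in B_k}N_j\Big]+\varepsilon X.
\end{equation}

Fix $k$. Let $n_\tau\in\{0,\dots,m\}$ be the number of units in $B_k$ given to customer $\tau$, so that $\sum_\tau n_\tau=\sum_{j\in B_k}N_j$. Define the fluid load of the block, and the random set of arrivals at which this load is high, by
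\[\Lambda(t)=\sum_{\tau<t}n_\tau K(\tau,t),\qquad H=\{t:\Lambda(t)\geq(1-2\varepsilon)\ell\}.\]
Applying Lemma \ref{cover} on every sample path and taking expectations gives
\begin{equation}\label{high}
\sum_tx_t\,\Prob(t\in H)\leq\frac{c}{(1-2\varepsilon)\ell}\,\E\Big[\sum_{j\in B_k}N_j\Big].
\end{equation}

Now fix $t$. For $\tau<t$, let $Y_\tau\in[0,m]$ be the number of units in $B_k$ that customer $\tau$ still holds when $t$ arrives. Then $Y_\tau$ is $\mathcal H_{\tau+1}$-measurable and $\E[Y_\tau\mid\mathcal H_\tau]=n_\tau K(\tau,t)$. These conditional means add up to $\Lambda(t)$. If $z(t)\geq k$, fewer than $m$ units of $B_k$ are free, so $\sum_{\tau<t}Y_\tau>\ell-m\geq(1-\varepsilon)\ell$. By the tail bound in Lemma \ref{tail} below,
\[\Prob\big(z(t)\geq k,\ t\notin H\big)\leq\exp\Big(-\frac{\varepsilon^2\ell}{2m}\Big)\leq\exp\Big(-\frac{\varepsilon^3\gamma}{2}\Big)=\gamma^{-1/2}\leq\varepsilon.\]
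Multiplying by $x_t$, summing over $t$ and adding \eqref{high} proves \eqref{block}.

It remains to add up the blocks. The resource is sold at $t$ only if $z(t)<c$, and then $m$ of the units $1,\dots,z(t)+1$ are free. Hence, whenever unit $j$ is handed out, $z(t)\geq j-1$ and the price is at least $p((j-1)/c)$. Unit $j$ lies in at most $\ell$ blocks $B_k$, and each of them has $k-\ell\leq j-1$. Therefore
\begin{equation}\label{paid}
\Theta\geq\E\Big[\sum_{j=1}^cp\Big(\frac{j-1}c\Big)N_j\Big]\geq\frac1\ell\sum_{k=\ell}^cp\Big(\frac{k-\ell}c\Big)\,\E\Big[\sum_{j\in B_k}N_j\Big].
\end{equation}
Next, for every $z\in\{0,\dots,c\}$,
\begin{equation}\label{riemann}
P\Big(\frac zc\Big)\leq\frac\ell c\,p(1)+\frac1c\sum_{k=\ell}^zp\Big(\frac{k-\ell}c\Big).
\end{equation}
For $z<\ell$ the first term suffices. For $z\geq\ell$, the first term bounds the integral of $p$ over $[(z-\ell)/c,z/c]$ and the second bounds the rest.

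Using \eqref{riemann}, \eqref{block} and \eqref{paid} in this order,
\begin{align*}
Q&\leq2\varepsilon\,p(1)X+\frac1c\sum_{k=\ell}^cp\Big(\frac{k-\ell}c\Big)\sum_tx_t\,\Prob\big(z(t)\geq k\big)\\
&\leq3\varepsilon\,p(1)X+\frac{\Theta}{1-2\varepsilon}.
\end{align*}
Thus $\Theta\geq(1-2\varepsilon)Q-3\varepsilon\,p(1)X\geq Q-5\varepsilon\,p(1)X$.
\end{proof}

The tail bound is due to Freedman \cite{freedman}. We include the short proof, because it matters that the sum of the conditional means may be random.

\begin{lemma}\label{tail}
Let $(\mathcal H_\tau)$ be a filtration. Let $Y_1,\dots,Y_s$ take values in $[0,m]$, with $Y_\tau$ measurable with respect to $\mathcal H_{\tau+1}$, and let $\mu_\tau=\E[Y_\tau\mid\mathcal H_\tau]$. For $0<b<h$,
\[\Prob\Big(\sum_\tau Y_\tau\geq h,\ \sum_\tau\mu_\tau\leq b\Big)\leq\exp\Big(-\frac{(h-b)^2}{2mh}\Big).\]
\end{lemma}
\begin{proof}
Let $\xi=\ln(h/b)$. By convexity,
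\[\E[e^{\xi Y_\tau/m}\mid\mathcal H_\tau]\leq1+(e^\xi-1)\mu_\tau/m\leq e^{(e^\xi-1)\mu_\tau/m}.\]
By iterated conditioning, $\exp\big(\frac1m\sum_\tau(\xi Y_\tau-(e^\xi-1)\mu_\tau)\big)$ has mean at most one. On the event in the statement, $m$ times its exponent is at least
\[h\ln\frac hb-(h-b)=\int_b^h\frac{h-v}{v}\,dv\geq\frac{(h-b)^2}{2h}.\]
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The prices \eqref{price} form a $(1-1/e)$-certificate, and $\sum_ip_i(1)X_i=\sum_ir_iX_i=\opt$. Combine Lemmas \ref{certificate} and \ref{rbalemma}.
\end{proof}

\section{From Real Units to a Learned Fluid Guide}\label{sec:learn}
In this section durations are stationary, and the algorithm observes the time of each return. Following \cite{giu20}, we compute levels from fluid units. We make two changes. The fluid units are filled by realized sales, so no rounding is needed. They are emptied according to a \emph{lower} confidence bound on the probability of still being in use. Lemma \ref{cover} then applies with no estimation error, and the estimation error affects only the total number of real units in use.

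Set
\[L=\ln\big(\gamma(1+2\ln\bar T)\big),\qquad\varepsilon=\sqrt{L/\gamma},\qquad\Delta(\mu)=9\big(\sqrt{L\mu}+L+\mu/\gamma\big).\]
If $\varepsilon>1/100$, we let \lrba\ be \rba. Otherwise, each resource has $c'=\lfloor(1-92\varepsilon)c\rfloor\geq1$ fluid units of capacity one. Note that $m/c\leq1/\gamma\leq\varepsilon^2$.

Let $\tau_1<\tau_2<\cdots$ be the customers who take at least one unit of the resource, and let $D_n$ be the duration of the first unit given to $\tau_n$. For $t>\tau_n$, define
\begin{align*}
S_n(t)&=\big|\{j\leq n:D_j>a(t)-a(\tau_n)\}\big|,\\
\hat K_n(t)&=\min\{q\geq0:nq+\Delta(nq)\geq S_n(t)\}.
\end{align*}
The first $n$ rentals all start by time $a(\tau_n)$, so $S_n(t)$ is known at time $a(t)$, even if some of them have not ended. Also, $\hat K_n(t)\leq1$, and $\hat K_n(t)$ is non-increasing in $t$. It follows that the loads in Algorithm \ref{alg:learn} never exceed one.

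\begin{algorithm}[ht]
\SetAlgoNoLine
\textbf{Inputs:} Inventories, demand bounds, price functions, and $\bar T$\;
\For{each arrival $t$}{
\For{each resource}{
Fluid unit $k\in\{1,\dots,c'\}$ has load $\sum_{n:\tau_n<t}v_{nk}\hat K_n(t)$, and its room is one minus its load\;
Let $z(t)$ be the largest $k\in\{0,\dots,c'\}$ such that fluid units $1,\dots,k$ have total room less than $m$\;
Let $y(t)=z(t)/c'$ if at least $m$ real units are free, and $y(t)=1$ otherwise\;
}
Make an offer that attains $\lambda_t(y(t))$ and serve the realized demand\;
For each resource, if $t=\tau_n$, pour the quantity $u_t$ into the room of the fluid units in increasing order, and let $v_{nk}$ be the amount that unit $k$ receives\;
}
\caption{\lrba}\label{alg:learn}
\end{algorithm}

Each duration has distribution $F$ given the history at which it starts. After extending the sequence with fresh samples, $D_1,D_2,\dots$ are therefore independent with distribution $F$. Write $\bar F=1-F$, and let $\mathcal E$ be the event that
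\[\Big|\,|\{j\leq n:D_j>d\}|-n\bar F(d)\Big|\leq\Delta\big(n\bar F(d)\big)\qquad\text{for all }n\leq\bar T\text{ and }d\geq0.\]

\begin{lemma}\label{uniform}
$\Prob(\mathcal E)\geq1-4/\gamma$.
\end{lemma}
\begin{proof}
Represent the durations by independent uniform variables $U_j\in[0,1]$, with $D_j>d$ if and only if $U_j<\bar F(d)$. Let $S(n,q)=|\{j\leq n:U_j<q\}|$. It suffices to bound $|S(n,q)-nq|$ by $\Delta(nq)$ for all $n\leq\bar T$ and $q\in[0,1]$.

Let $h=1+1/\gamma$ and $M=\lfloor\log_h\bar T\rfloor+1$, so that $M+2\leq2\gamma\ln\bar T+3\leq e^L$. Consider the grid of pairs with
\[n\in\{\lfloor h^j\rfloor,\lceil h^j\rceil:0\leq j\leq M\},\qquad q\in\{0\}\cup\{h^{-j}:0\leq j\leq M\}.\]
It has at most $2e^{2L}$ points. By Bernstein's inequality, each point violates $|S(n,q)-nq|\leq\sqrt{6Lnq}+3L$ with probability at most $2e^{-3L}$. So no point violates it, except with probability $4e^{-L}\leq4/\gamma$.

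Any pair $(n,q)$ with $n\leq\bar T$ lies between grid points $(n^-,q^-)$ and $(n^+,q^+)$ with
\[n/h\leq n^-\leq n\leq n^+\leq hn,\qquad q/h-1/n\leq q^-\leq q\leq q^+\leq hq+1/n.\]
Put $\mu=nq$. Both $n^-q^-$ and $n^+q^+$ are within $3\mu/\gamma+2$ of $\mu$, and in particular at most $2\mu+2$. Since $S$ is monotone in both arguments and $L\geq1$,
\[|S(n,q)-\mu|\leq3\mu/\gamma+2+\sqrt{12L(\mu+1)}+3L\leq\Delta(\mu).\qedhere\]
\end{proof}

\begin{lemma}\label{stock}
Let $\varepsilon\leq1/100$. On $\mathcal E$, we have $\hat K_n(t)\leq K(\tau_n,t)$ whenever $\tau_n<t$. Moreover, for each $t$, the probability that $\mathcal E$ holds and fewer than $m$ real units are free at $t$ is at most $\varepsilon$.
\end{lemma}
\begin{proof}
Fix $t$ and assume $\mathcal E$. Write $K_n=K(\tau_n,t)$ and $\hat K_n=\hat K_n(t)$. Since $S_n(t)\leq nK_n+\Delta(nK_n)$, we have $\hat K_n\leq K_n$. In the other direction,
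\[nK_n\leq S_n(t)+\Delta(nK_n)\leq n\hat K_n+2\Delta(nK_n).\]
If $nK_n\geq L$, then $L\leq\sqrt{LnK_n}$. If $nK_n<L$, then $K_n\leq\sqrt{LK_n/n}$. In both cases,
\begin{equation}\label{gap}
K_n-\hat K_n\leq36\sqrt{LK_n/n}+18K_n/\gamma.
\end{equation}

Let $\Lambda_n=\sum_{j\leq n}u_{\tau_j}K_j$, and let $\Lambda$ be the same sum over all rentals before $t$. By \eqref{mono}, $\Lambda_n\leq mnK_n$. Omitting terms with $K_n=0$, we get
\[\sum_nu_{\tau_n}\sqrt{\frac{K_n}n}=\sum_n\frac{\Lambda_n-\Lambda_{n-1}}{\sqrt{nK_n}}\leq\sqrt m\sum_n\frac{\Lambda_n-\Lambda_{n-1}}{\sqrt{\Lambda_n}}\leq2\sqrt{m\Lambda}.\]
A sale occurs only when the fluid units have total room at least $m$, so every sale is poured in full. Hence $\sum_nu_{\tau_n}\hat K_n$ is the total load of the fluid units, which is at most $c'$. Summing \eqref{gap} with weights $u_{\tau_n}$ and using $Lm\leq\varepsilon^2c$ gives
\[\Lambda\leq c'+72\varepsilon\sqrt{c\Lambda}+18\varepsilon\Lambda\leq(1-56\varepsilon)c+54\varepsilon\Lambda.\]
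It follows that $\Lambda\leq(1-2\varepsilon)c$ on $\mathcal E$.

If fewer than $m$ real units are free, then at least $(1-\varepsilon)c$ are in use. Apply Lemma \ref{tail} with $Y_\tau$ equal to the number of units that $\tau$ still holds at $t$. The probability that at least $(1-\varepsilon)c$ units are in use while $\Lambda\leq(1-2\varepsilon)c$ is at most $e^{-\varepsilon^2\gamma/2}\leq\gamma^{-1/2}\leq\varepsilon$.
\end{proof}

\begin{lemma}\label{learnlemma}
For any non-decreasing price function $p\geq0$, \lrba\ satisfies \eqref{cert2} with $\delta=100\varepsilon$.
\end{lemma}
\begin{proof}
We may assume $\varepsilon\leq1/100$. Fix a sample path in $\mathcal E$. Let $N_k=\sum_nv_{nk}$, and let $H_k$ be the set of arrivals at which fluid unit $k$ has load at least $1-\varepsilon$. Since $\hat K_n(t)\leq K(\tau_n,t)$, Lemma \ref{cover} applies to the amounts poured into $k$ and gives
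\[N_k\geq\frac{1-\varepsilon}c\sum_{t\in H_k}x_t.\]

A sale at $t$ is poured into units numbered at most $z(t)+1$. So everything poured into unit $k$ was priced at $p((k-1)/c')$ or more. At any $t$, units $1,\dots,z(t)$ have total room less than $m$, so at most $m/\varepsilon\leq\varepsilon c$ of them have $t\notin H_k$. Finally, $\sum_{k\leq z}p((k-1)/c')\geq c'P(z/c')-p(1)$ for every $z\leq c'$. These facts give
\begin{align*}
\sum_tp(y(t))\,u_t&\geq\frac{1-\varepsilon}c\sum_tx_t\sum_{k:\,t\in H_k}p\Big(\frac{k-1}{c'}\Big)\\
&\geq\frac{1-\varepsilon}c\sum_tx_t\Big(c'P\Big(\frac{z(t)}{c'}\Big)-(1+\varepsilon c)\,p(1)\Big)\\
&\geq\sum_tx_tP\Big(\frac{z(t)}{c'}\Big)-96\varepsilon\,p(1)X,
\end{align*}
where the last step uses $1/c\leq\varepsilon$ and $c'/c\geq1-93\varepsilon$.

By Lemmas \ref{uniform} and \ref{stock}, for each $t$ we have both $\mathcal E$ and $y(t)=z(t)/c'$, except with probability $4/\gamma+\varepsilon\leq2\varepsilon$. Hence
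\[\E\big[\mathbf 1_{\mathcal E}\,P(z(t)/c')\big]\geq\E[P(y(t))]-2\varepsilon\,p(1).\]
The price collected outside $\mathcal E$ is non-negative, so taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{learn}]
Use the prices \eqref{price} and combine Lemmas \ref{certificate} and \ref{learnlemma}.
\end{proof}

\section{From Assortments to Multiple Prices and Bundles}\label{sec:general}
Lemmas \ref{rbalemma} and \ref{learnlemma} use neither (S) nor the form of the rewards. Together with Lemma \ref{certificate}, they prove the following statement for the general model of Section \ref{sec:model}.

\begin{theorem}\label{transfer}
If $(p_i)_{i\in I}$ is an $\alpha$-certificate, then \rba\ with these prices satisfies
\[\rba\geq\alpha\,\opt-5\Big(\frac{\ln\gamma}\gamma\Big)^{1/3}\sum_ip_i(1)X_i.\]
In the stationary case, the same holds for \lrba\ with $100\sqrt{L/\gamma}$ in place of $5(\ln\gamma/\gamma)^{1/3}$.
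\end{theorem}

We give two applications, writing $\delta=5(\ln\gamma/\gamma)^{1/3}$.

First, suppose that resource $i$ can be rented at any of the prices $r_i\rho_1<\dots<r_i\rho_J$, where $\rho_1>0$. Each pair of a resource and a price is a product, and (S) holds for sets of products. Put $\rho_0=0$, and let $\alpha^*\in(0,1)$ solve
\[\sum_{j=1}^Js_j=1,\qquad\text{where}\quad s_j=-\ln\Big(1-\alpha^*\Big(1-\frac{\rho_{j-1}}{\rho_j}\Big)\Big).\]
Ma and Simchi-Levi \cite{masl} showed that $\alpha^*$ is the optimal large inventory ratio for non-reusable resources. The segment lengths $s_j$ are theirs.

\begin{corollary}
With multiple prices, \rba\ with suitable price functions is $(\alpha^*-\delta\rho_J/\rho_1)$ competitive. Hence the optimal asymptotic ratio is still $\alpha^*$ when resources are reusable and the usage distributions are unknown.
\end{corollary}
\begin{proof}
Split $[0,1]$ into consecutive segments of lengths $s_1,\dots,s_J$, with right endpoints $b_j$. On segment $j$, put $\pi(y)=\rho_je^{y-b_j}$. There $\pi$ rises from $\rho_j-\alpha^*(\rho_j-\rho_{j-1})\geq\rho_{j-1}$ to $\rho_j$, and its integral over the segment is $\alpha^*(\rho_j-\rho_{j-1})$. So $\pi$ is non-decreasing, and on segment $j$,
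\[\Pi(y):=\int_0^y\pi(s)\,ds=\pi(y)-(1-\alpha^*)\rho_j\geq\alpha^*\rho_{j-1}.\]
Consequently $(\rho_k-\pi(y))^++\Pi(y)\geq\alpha^*\rho_k$ for all $k$ and $y$. For $k\geq j$ use the equality above, and for $k<j$ use the inequality.

Set $p_i=r_i\pi$. Given $A$ and $y$, apply (S) to the products $(i,k)$ with $\rho_k>\pi(y_i)$. None of them has $y_i=1$. This shows that $\lambda_t(y)$ is at least the sum, over all products, of $r_i(\rho_k-\pi(y_i))^+$ times the expected sales of the product under $A$. Thus \eqref{cert1} holds with $\alpha^*$. Since $\sum_ip_i(1)X_i\leq(\rho_J/\rho_1)\opt$, Theorem \ref{transfer} gives the result.
\end{proof}

Second, suppose that each offer is an indivisible bundle with quantities $(u_i)$ and reward $v$, so that (S) need not hold. Assume that for a known $\theta\geq2$, every bundle satisfies $v\geq\sum_iu_i$, and $v\leq\theta u_i$ for each resource $i$ that it uses. We use the usual exponential prices for online packing \cite{bn}.

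\begin{corollary}
For bundles, \rba\ with $p_i(y)=\frac12(2\theta)^y$ is $\big(\frac1{2\ln(2\theta)}-\delta\theta\big)$ competitive.
\end{corollary}
\begin{proof}
Let $\beta=1/\ln(2\theta)\leq1$, so that $P_i=\beta(p_i-\frac12)$ and $p_i(1)=\theta$. A bundle that uses a resource with $y_i=1$ has $v-\sum_ip_i(y_i)u_i\leq0$. Hence, for every bundle,
\[\lambda_t(y)\geq\Big(v-\sum_ip_i(y_i)u_i\Big)^+\geq\beta\Big(v-\sum_ip_i(y_i)u_i\Big).\]
Adding $\sum_iP_i(y_i)u_i$ gives at least $\beta(v-\frac12\sum_iu_i)\geq\beta v/2$, which is \eqref{cert1} with $\alpha=\beta/2$. Finally, $\sum_ip_i(1)X_i\leq\theta\,\opt$, and Theorem \ref{transfer} applies.
\end{proof}

The order $1/\log\theta$ cannot be improved. Single units rented at prices $1,2,4,\dots,2^{\lfloor\log_2\theta\rfloor}$ are a special case, and for these prices $\alpha^*=O(1/\log\theta)$.

\begin{thebibliography}{MSVV07}

\bibitem[BJN07]{bjn} N.~Buchbinder, K.~Jain, and J.~Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. In \emph{ESA}, 2007.

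\bibitem[BN09]{bn} N.~Buchbinder and J.~Naor. Online primal-dual algorithms for covering and packing. \emph{Mathematics of Operations Research}, 2009.

\bibitem[BTW26]{btw} X.~Bei, Z.~G.~Tang, and W.~Wu. Beating one half for online bipartite matching with reusable resources. arXiv:2610.01993, 2026.

\bibitem[Che26]{cheng} Y.~Cheng. Achieving $1-1/e$ in online matching with unit-capacity reusable resources. arXiv:2611.40846, 2026.

\bibitem[Cho26]{chowdhury} P.~Chowdhury. Optimal deterministic matching of reusable resources. arXiv:2612.01684, 2026.

\bibitem[DFN$^+$24]{delong} S.~Delong, A.~Farhadi, R.~Niazadeh, B.~Sivan, and R.~Udwani. Online bipartite matching with reusable resources. \emph{Mathematics of Operations Research}, 2024.

\bibitem[DSSX18]{dickerson} J.~P.~Dickerson, K.~A.~Sankararaman, A.~Srinivasan, and P.~Xu. Allocation problems in ride-sharing platforms: Online matching with offline reusable resources. In \emph{AAAI}, 2018.

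\bibitem[FNS25]{fns} Y.~Feng, R.~Niazadeh, and A.~Saberi. Robustness of online inventory balancing to inventory shocks. arXiv:2511.16044, 2025.

\bibitem[Fre73]{freedman} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Annals of Probability}, 1973.

\bibitem[GGI$^+$22]{gong} X.-Y.~Gong, V.~Goyal, G.~Iyengar, D.~Simchi-Levi, R.~Udwani, and S.~Wang. Online assortment optimization with reusable resources. \emph{Management Science}, 2022.

\bibitem[GIU20]{giu20} V.~Goyal, G.~Iyengar, and R.~Udwani. Online allocation of reusable resources via algorithms guided by fluid approximations. arXiv:2010.03983, 2020.

\bibitem[GIU25]{giu25} V.~Goyal, G.~Iyengar, and R.~Udwani. Asymptotically optimal competitive ratio for online allocation of reusable resources. \emph{Operations Research}, 2025. arXiv:2002.02430.

\bibitem[GNR14]{negin} N.~Golrezaei, H.~Nazerzadeh, and P.~Rusmevichientong. Real-time optimization of personalized assortments. \emph{Management Science}, 2014.

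\bibitem[KP00]{pruhs} B.~Kalyanasundaram and K.~Pruhs. An optimal deterministic algorithm for online $b$-matching. \emph{Theoretical Computer Science}, 2000.

\bibitem[KVV90]{kvv} R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[MS20]{masl} W.~Ma and D.~Simchi-Levi. Algorithms for online matching, assortment, and pricing with tight weight-dependent competitive ratios. \emph{Operations Research}, 2020.

\bibitem[MSVV07]{msvv} A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani. AdWords and generalized online matching. \emph{Journal of the ACM}, 2007.

\end{thebibliography}
\end{document}
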